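\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\ent}{\mathcal H}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Cellular Automata Can Be $k$-Expansive in Every Dimension,\\
but Group Cellular Automata Have Finite Positive Entropy\\
Only over Virtually Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Positive expansivity is one of the strongest forms of instability of a cellular automaton, and it occurs only in dimension one. In this paper we study two of its consequences, $k$-expansivity and finite positive topological entropy, for cellular automata whose cells are the elements of a group.

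For every $K$ we construct a reversible linear cellular automaton in which the history of a single cell separates any two configurations that differ in at most $K$ cells. The construction works over every infinite group with a regular language of unique normal forms. This includes $\ZZ^D$, free groups, and all infinite hyperbolic or polycyclic groups. In particular, $2$-expansive cellular automata exist in the plane and over free groups, which answers two questions of Gajardo, Nesme and Theyssier.

We then determine where finite positive entropy occurs. A countable group carries a cellular automaton with finite positive entropy if and only if it is infinite and finitely generated. It carries a \emph{group} cellular automaton with this property if and only if it is infinite and virtually cyclic. Over any other countable group, a group cellular automaton is eventually periodic or has infinite entropy. This dichotomy was previously known over $\ZZ^D$.
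\end{abstract}

\section{Introduction}

A cellular automaton (CA) assigns a symbol from a finite alphabet to each element of a group $\Gamma$, and updates all the symbols at once by a local rule (see~\cite{CSC,Hedlund}). The classical case is $\Gamma=\ZZ^D$. A recurring theme of the theory is that the geometry of $\Gamma$ restricts the dynamics that a local rule can produce.

Positive expansivity is the standard example. A CA has this property if the history of some finite window determines the whole initial configuration. Such automata are plentiful over $\ZZ$. Shereshevsky proved that there are none over $\ZZ^D$ for $D\geq2$~\cite{Shereshevsky}, and the obstruction extends to networks of superlinear growth~\cite{Pivato}. It is therefore natural to ask which consequences of positive expansivity survive beyond dimension one. We consider two of them.

The first was introduced by Gajardo, Nesme and Theyssier~\cite{GNT}. A CA is \emph{$k$-expansive} if the history of a finite window separates all pairs of configurations that differ in exactly $k$ cells. It is \emph{pre-expansive} if one window works for all $k\geq1$. These authors proved that no abelian CA over $\ZZ^D$, $D\geq2$, is pre-expansive. They also gave linear examples over $\ZZ^2$ and over free groups that are $k$-expansive for some values of $k$. They left open whether a $2$-expansive CA exists in either setting. The difficulty is that the effects of two differences, placed arbitrarily far apart, may cancel at the window forever.

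Our first result answers both questions positively, and for all $k$ up to any prescribed bound. The automata we construct are reversible and linear, and the window is a single cell (Theorem~\ref{thm:exp}). The only requirement on the infinite group $\Gamma$ is that it has a rational cross-section.

The second consequence of positive expansivity is that the topological entropy is finite and positive. Shereshevsky conjectured that this is also impossible over $\ZZ^D$ for $D\geq2$. The conjecture was confirmed for classes of linear CAs by Morris and Ward~\cite{MW} and by D'Amico, Manzini and Margara~\cite{DMM}. Castronuovo, Dennunzio, Kari and Margara recently confirmed it for all \emph{group cellular automata} (GCAs) over $\ZZ^D$, that is, for CAs whose alphabet is a finite group and whose rule is a homomorphism~\cite{CDKM}. For general CAs it was disproved by Meyerovitch, whose counterexamples are surjective, and who raised the question of which groups carry such automata~\cite{Meyerovitch}.

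Our second result answers this question for GCAs. If a countable group is not virtually cyclic, then every GCA over it is eventually periodic or has infinite entropy (Theorem~\ref{thm:dich}). No assumption of amenability, growth or torsion is made. We also answer the question for arbitrary, not necessarily surjective, CAs (Corollary~\ref{cor:groups}). We do not settle it for surjective CAs without algebraic structure.

From~\cite{CDKM} we take the expression of entropy as a rank, obtained by Pontryagin duality, and the reduction to irreducible alphabets, which refines that of~\cite{CDM}. The treatment of the linear case in~\cite{CDKM} rests on the characteristic polynomial, which is not available over a non-abelian group. We use the ends of $\Gamma$ instead. Ends play a related role in the work of Li, Peterson and Schmidt on ergodicity of principal algebraic actions~\cite{LPS}.

Sections~\ref{sec:ca} and~\ref{sec:traces} fix the terminology. Section~\ref{sec:exp} constructs the $k$-expansive automata. Section~\ref{sec:linear} studies the entropy of linear CAs, and Section~\ref{sec:general} that of GCAs and general CAs. Section~\ref{sec:concl} lists the remaining questions.

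\section{CAs and GCAs over groups}\label{sec:ca}

Throughout the paper $\Gamma$ is a countable group with identity $1$. Its elements are called \emph{cells}.

\medskip\noindent
\textbf{Cellular automata.}
Let $A$ be a finite set. A \emph{configuration} is an element $c=(c_g)_{g\in\Gamma}$ of $A^\Gamma$. A \emph{CA} is a map $\F:A^\Gamma\to A^\Gamma$ of the form
\[
\F(c)_g=f\big((c_{gv})_{v\in V}\big),
\]
where $V\subseteq\Gamma$ is a finite \emph{neighborhood} and $f:A^V\to A$ is the \emph{local rule}. It commutes with the translations $(\gamma c)_g=c_{\gamma^{-1}g}$. It is \emph{reversible} if it is bijective, and \emph{eventually periodic} if $\F^a=\F^b$ for some $a<b$.

\medskip\noindent
\textbf{Group and linear cellular automata.}
A CA is a \emph{GCA} if $A$ is a finite group and $f$ is a homomorphism. It is \emph{linear} if $A=\FF^m$ for a finite field $\FF$ and
\[
\F(c)_g=\sum_{v\in V}A_v\,c_{gv},\qquad A_v\in M_m(\FF).
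\]
The same formula defines $\F$ on $(\KK^m)^\Gamma$ for every field $\KK\supseteq\FF$. The \emph{support} of such a configuration is the set of cells where it is non-zero. For a vector $\beta$, we write $\beta^{[g]}$ for the configuration equal to $\beta$ at $g$ and to $0$ elsewhere.

\medskip\noindent
\textbf{Cayley graphs.}
When $\Gamma$ is finitely generated, we fix a finite symmetric generating set and join $g$ to $gs$ for each generator $s$. We write $|g|$ for the word length, $\dist(g,h)=|g^{-1}h|$, and $B_R=\{g:|g|\leq R\}$. A \emph{branch} is an infinite connected component of the complement of a finite set.

We use the classical theorem on ends of groups in the following form (see~\cite{SW}). If $\Gamma$ is finitely generated and not virtually cyclic, then either every branch is cofinite, or the complement of some ball has at least three infinite components. Finite groups count as virtually cyclic.

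\section{Expansivity and topological entropy}\label{sec:traces}

Let $W\subseteq\Gamma$ be finite. The \emph{trace} of $c$ on $W$ is the sequence $(\F^t(c)|_W)_{t\geq0}$. The CA $\F$ is \emph{$k$-expansive} if there is a finite $W$ on which any two configurations that differ in exactly $k$ cells have different traces.

Let $\mathcal R(W,t)$ be the number of sequences $(\F^j(c)|_W)_{0\leq j\leq t}$ with $c\in A^\Gamma$. The \emph{topological entropy} of $\F$ is
\[
\ent(\F)=\sup_W\ \lim_{t\to\infty}\frac{\log\mathcal R(W,t)}{t}.
\]
Entropy does not increase in subsystems or factors, it is additive on products, and $\ent(\F^q)=q\,\ent(\F)$. An eventually periodic CA has zero entropy.

\begin{proposition}\label{prop:nonfg}
If $\Gamma$ is not finitely generated, then every CA over $\Gamma$ has entropy $0$ or $+\infty$.
\end{proposition}
\begin{proof}
The neighborhood generates a subgroup $\Gamma_0$ of infinite index, and the left cosets of $\Gamma_0$ evolve independently. The CA is therefore a product of infinitely many copies of one CA over $\Gamma_0$.
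\end{proof}

\section{$k$-expansive CAs in every dimension}\label{sec:exp}

A \emph{rational cross-section} of $\Gamma$ consists of a finite set $\Sigma$, a monoid homomorphism $w\mapsto\overline w$ from $\Sigma^*$ to $\Gamma$, and a regular language $L\subseteq\Sigma^*$ that is mapped bijectively onto $\Gamma$~\cite{Gilman}. The words $a_1^{n_1}\cdots a_D^{n_D}$ give one for $\ZZ^D$, and the analogous normal forms give one for every polycyclic group. Reduced words give one for a free group of finite rank. Every automatic group, and hence every hyperbolic group, also has one~\cite{ECHLPT}.

\begin{theorem}\label{thm:exp}
Let $\Gamma$ be an infinite group with a rational cross-section, let $K\geq1$, and let $p$ be a prime. There is a reversible linear CA over $\Gamma$, with coefficients in a finite field of characteristic $p$, such that any two distinct configurations that differ in at most $K$ cells have different traces on $\{1\}$. In particular, this CA is $k$-expansive for every $1\leq k\leq K$.
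\end{theorem}

The automaton has a periodic register in each cell, together with auxiliary layers that carry the contents of the registers to the window. The first lemma builds these layers. It uses the moment curve to separate sparse signals, as in Reed--Solomon codes. Reversibility comes from Fredkin's device of adding an earlier state to the update (see~\cite{TM}).

\begin{lemma}\label{lem:transmit}
Let $\Gamma$ and $p$ be as in Theorem~\ref{thm:exp}, and let $n\geq1$. There are a finite field $\FF_0$ of characteristic $p$, a reversible linear CA $\N$ on $(\FF_0^m)^\Gamma$ for some $m$, and a vector $\beta\in\FF_0^m$ with the following property. For every finite extension $\FF$ of $\FF_0$ and every set of at most $n$ cells $g$, the vectors
\[
\Phi_g(z)=\sum_{t\geq1}\N^t(\beta^{[g]})_1\,z^t\ \in\ \FF_0[[z]]^m
\]
are linearly independent over $\FF((z))$.
\end{lemma}
\begin{proof}
We may assume that $L$ does not contain the empty word: otherwise, prefix every word with a new letter whose image in $\Gamma$ is $1$. Take a complete deterministic automaton for $L$, with state set $Q$, initial state $q_0$ and transition function $\delta$. Choose $\FF_0$ large enough to regard $\Sigma$ as a set of non-zero elements of $\FF_0$.

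For a word $w=\sigma_1\cdots\sigma_\ell$ put
\[
x_w=\sigma_1+\sigma_2z+\dots+\sigma_\ell z^{\ell-1}.
\]
Distinct words give distinct polynomials. Let $\nu(x)=(1,x,\dots,x^{n-1})^T$. By the binomial theorem, for each $\sigma\in\Sigma$ there is an $n\times n$ matrix $T_\sigma$ over $\FF_0[z]$, with entries of degree less than $n$, such that $\nu(\sigma+zx)=T_\sigma\nu(x)$. Hence
\begin{equation}\label{eq:moment}
T_{\sigma_1}\cdots T_{\sigma_\ell}\,\nu(0)=\nu(x_w).
\end{equation}

Let $E=(\FF_0^n)^Q$, and define an operator $T$ on $E[[z]]^\Gamma$ by
\[
(Ty)_{g,q}=z\sum_{\sigma\in\Sigma}T_\sigma\,y_{g\overline\sigma,\,\delta(q,\sigma)}.
\]
Collecting powers of $z$ gives $T=\sum_{i=1}^nz^i\N_i$, where the $\N_i$ are linear CAs on $E^\Gamma$. Define $\N$ on $(E^{n+1})^\Gamma$ by
\[
\N(y_0,\dots,y_n)=(\N_1y_0+\dots+\N_ny_{n-1}+y_n,\ y_0,\dots,y_{n-1}).
\]
The image determines $y_0,\dots,y_{n-1}$, and then $y_n$, so $\N$ is reversible. Let $b\in E$ have component $\nu(0)$ at the accepting states and $0$ at the other states. Put $\beta=(b,0,\dots,0)$.

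Fix $g\in\Gamma$. Let $Y(t)\in E^\Gamma$ be the first component of $\N^t(\beta^{[g]})$, and set $Y(t)=0$ for $t<0$. Then $Y(0)=b^{[g]}$ and
\[
Y(t)=\sum_{i=1}^n\N_iY(t-i)+Y(t-n-1)\qquad(t\geq1).
\]
Thus $Y=\sum_tY(t)z^t$ satisfies $(1-z^{n+1}-T)Y=b^{[g]}$, that is,
\[
Y=\sum_{\ell\geq0}(1-z^{n+1})^{-\ell-1}\,T^\ell b^{[g]}.
\]
By the definition of $T$,
\[
(T^\ell b^{[g]})_{1,q_0}
=z^\ell\sum_{w=\sigma_1\cdots\sigma_\ell}T_{\sigma_1}\cdots T_{\sigma_\ell}\,(b^{[g]})_{\overline w,\,\delta(q_0,w)}.
\]
Only the word $w\in L$ with $\overline w=g$ contributes. For this word, \eqref{eq:moment} gives
\[
Y_{1,q_0}=\frac{z^{|w|}}{(1-z^{n+1})^{|w|+1}}\ \nu(x_w).
\]
This series has no constant term, since $w$ is not empty. It is therefore a block of $n$ coordinates of $\Phi_g$. For distinct cells these blocks are non-zero multiples of vectors $\nu(x_w)$ with distinct $x_w$. Any $n$ of them are linearly independent, by the Vandermonde determinant.
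\end{proof}

The auxiliary layers are part of the configuration, which causes two problems. Their initial content could cancel the signal from the registers, and a difference could lie entirely in these layers. We deal with the first problem by using many rescaled copies of $\N$, and with the second by a change of coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Apply Lemma~\ref{lem:transmit} with $n=K(K+1)$, and put
\[
r=Km+1,\qquad d=(K+1)\,r\,m.
\]
Choose a finite extension $\FF$ of $\FF_0$ that contains non-zero elements $\lambda_1,\dots,\lambda_r$ with pairwise distinct $d$-th powers. The alphabet is $\FF^d\times(\FF^m)^r$. We write a configuration as $(s,y)$, with $s=(s^{(0)},\dots,s^{(d-1)})$ and $y=(y_1,\dots,y_r)$.

\emph{Step 1: the automaton.}
Let $Cs=(s^{(1)},\dots,s^{(d-1)},s^{(0)})$. Fix distinct cells $v_0=1,v_1,\dots,v_K$, and let $(Py)_g=(y_{gv_0},\dots,y_{gv_K})\in\FF^d$. Define
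\[
\F_0(s,y)=\Big(Cs,\ \big(\lambda_i\,\N(y_i+s^{(0)}\beta)\big)_{1\leq i\leq r}\Big),
\qquad
\Psi(x,y)=(x+Py,\ y).
\]
Both maps are reversible linear CAs, and so is $\F=\Psi^{-1}\F_0\Psi$.

By linearity, it suffices to rule out a non-zero configuration $(x,y)$, supported in a set $\Omega$ of at most $K$ cells, whose $\F$-trace on $\{1\}$ is zero. Suppose that there is one, and put $s=x+Py$.

\emph{Step 2: the registers are non-zero and sparse.}
The support of $s$ lies in $\bigcup_j\Omega v_j^{-1}$, so it has at most $n$ elements. If $y=0$, then $s=x\neq0$. If $y$ is non-zero at a cell $g$, then $Py$ is non-zero at the $K+1$ cells $gv_j^{-1}$. One of them lies outside $\Omega$, so again $s\neq0$.

\emph{Step 3: the trace.}
The map $\Psi$ does not change the $y$-components. Hence those of $\F_0^t(s,y)$ vanish at the cell $1$ for all $t$. The $i$-th of them is
\begin{equation}\label{eq:duhamel}
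\lambda_i^t\,\N^ty_i+\sum_{0\leq j<t}\lambda_i^{t-j}\,\N^{t-j}\big(s^{(j\bmod d)}\beta\big).
\end{equation}
Put
\[
S_g(z)=\sum_{j\geq0}s_g^{(j\bmod d)}z^j
=\frac{s_g^{(0)}+s_g^{(1)}z+\dots+s_g^{(d-1)}z^{d-1}}{1-z^d}.
\]
Evaluate \eqref{eq:duhamel} at the cell $1$, multiply by $(z/\lambda_i)^t$ and sum over $t$. We obtain
\begin{equation}\label{eq:copies}
\sum_{t\geq0}(\N^ty_i)_1\,z^t+\sum_gS_g(z/\lambda_i)\,\Phi_g(z)=0
\qquad(1\leq i\leq r).
\end{equation}

\emph{Step 4: elimination of $y$.}
The configurations $y_1,\dots,y_r$ are supported in $\Omega$, so they lie in an $\FF$-space of dimension at most $Km<r$. Choose $\alpha_1,\dots,\alpha_r\in\FF$, not all zero, with $\sum_i\alpha_iy_i=0$. The same combination of the equations \eqref{eq:copies} reads
\[
\sum_g\Big(\sum_i\alpha_iS_g(z/\lambda_i)\Big)\Phi_g(z)=0.
\]
At most $n$ cells $g$ contribute. By Lemma~\ref{lem:transmit}, $\sum_i\alpha_iS_g(z/\lambda_i)=0$ for each of them.

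Take $g$ with $s_g\neq0$. The functions $S_g(z/\lambda_i)$ are non-zero proper fractions whose denominators $1-z^d/\lambda_i^d$ are pairwise coprime. They are therefore linearly independent over $\FF$. This contradicts the choice of the $\alpha_i$.
\end{proof}

\begin{remark}
The alphabet grows with $K$. Over $\ZZ^D$ with $D\geq2$, no single linear CA satisfies the conclusion of Theorem~\ref{thm:exp} for all $K$. Such a CA would be pre-expansive, which is excluded by~\cite{GNT}.
\end{remark}

\section{Linear CAs over $(\ZZ/p\ZZ)^m$: entropy and ends}\label{sec:linear}

In this section $p$ is a prime and $\F$ is a linear CA on $(\FF_p^m)^\Gamma$.

\begin{theorem}\label{thm:linear}
If $\Gamma$ is not virtually cyclic and $\ent(\F)<+\infty$, then $\F$ is eventually periodic.
\end{theorem}

Let $\KK=\FF_p((z))$, with its $z$-adic absolute value, and give $\KK^m$ the maximum norm. The proof studies the translation-invariant $\KK$-space
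\[
Z=\{y\in(\KK^m)^\Gamma:\ y=z\,\F(y)\}.
\]
The first lemma recasts the rank formula of~\cite[Section~5]{CDKM}.

\begin{lemma}\label{lem:rank}
If $\ent(\F)<+\infty$, then $Z$ is finite-dimensional and $\ent(\F)=\dim_\KK(Z)\log p$. If $\ent(\F)=0$, then $\F$ is eventually periodic.
\end{lemma}
\begin{proof}
Let $M$ be the space of linear forms on $(\FF_p^m)^\Gamma$ that depend on finitely many cells. It is the Pontryagin dual of the configuration space. It is an $\FF_p[X]$-module under $X\varphi=\varphi\circ\F$. If $M_W$ denotes the forms that depend only on $W$, then
\[
\log_p\mathcal R(W,t)=\dim(M_W+XM_W+\dots+X^tM_W).
\]
For any $\FF_p[X]$-module, the supremum of $\lim_t\frac1t\dim(M'+\dots+X^tM')$ over its finite-dimensional subspaces $M'$ equals its rank~\cite[Corollary~4.8]{GBS}. Every such subspace of $M$ lies in some $M_W$. Hence
\[
\ent(\F)=\log p\cdot\dim_{\FF_p(X)}\big(\FF_p(X)\otimes_{\FF_p[X]}M\big).
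\]

Evaluation identifies $(\KK^m)^\Gamma$ with the space of $\FF_p$-linear maps $M\to\KK$. Under this identification $Z$ consists of the $\FF_p[X]$-linear maps, where $X$ acts on $\KK$ as $z^{-1}$. Since $z^{-1}$ is transcendental, these are the $\FF_p(X)$-linear maps from $\FF_p(X)\otimes_{\FF_p[X]}M$ to $\KK$. This proves the first claim.

If the entropy is zero, then $M$ is a torsion module. Each of the $m$ coordinate forms at the cell $1$ then has a finite orbit under $X$, so $\F$ has only finitely many distinct powers.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $\Gamma$ be finitely generated, and suppose that $\Gamma\setminus B_\rho$ has at least three infinite components for some $\rho$. Then for every branch $U$ there are branches $U',U''\subseteq U$ and $\gamma\in\Gamma$ such that
\[
U'\cup\gamma U'=\Gamma\qquad\text{and}\qquad U''\subseteq\gamma U'.
\]
\end{lemma}
\begin{proof}
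Every branch contains an infinite component of $\Gamma\setminus B_R$ for some $R$. The complement of such a component is connected, because $B_R$ is connected and adjacent to every other component.

We first show that every branch contains two disjoint branches. We may assume that it is a component $U$ of $\Gamma\setminus B_R$. Choose $g\in U$ with $|g|>R+\rho$, so that $gB_\rho\subseteq U$. The connected set $\Gamma\setminus U$ lies in one component of $\Gamma\setminus gB_\rho$. At least two other components are infinite, and they lie in $U$.

Now choose disjoint branches $U',U''\subseteq U$, with $U'$ a component of $\Gamma\setminus B_R$ for some $R$. By iteration, $U'$ contains more than $|B_{2R}|$ pairwise disjoint branches. Each of them contains elements of every sufficiently large length. So $U'$ has more than $|B_{2R}|$ elements of one common length. Among their inverses we find $x,x'$ with
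\[
x^{-1},x'^{-1}\in U',\qquad |x|=|x'|,\qquad \dist(x,x')>2R.
\]

We have $1\in xU'$. If $x'\notin xU'$, then a geodesic from $1$ to $x'$ passes through some $u\in xB_R$, and
\[
|x'|=|u|+\dist(u,x')\geq(|x|-R)+(\dist(x,x')-R)>|x|,
\]
which is false. Hence $x'\in xU'$, and symmetrically $x\in x'U'$.

Put $\gamma=x^{-1}x'$. Then $\gamma,\gamma^{-1}\in U'$ and $|\gamma|>2R$, so $\gamma B_R\subseteq U'$. The connected set $\Gamma\setminus U'$ avoids $\gamma B_R$ and contains the point $1$ of $\gamma U'$. It is therefore contained in $\gamma U'$. Since $U''\subseteq\Gamma\setminus U'$, both claims follow.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $\Gamma$ be finitely generated and not virtually cyclic, and suppose that $Z$ is finite-dimensional. Then every element of $Z$ that is bounded on some branch is zero.
\end{lemma}
\begin{proof}
For $U\subseteq\Gamma$, let $Z_U$ be the subspace of elements of $Z$ that are bounded on $U$. The ultrametric inequality gives
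\[
\sup_g\|y_g\|\leq|z|\,\sup_g\|y_g\|\qquad(y\in Z),
\]
so $Z_\Gamma=0$. This proves the lemma when all branches are cofinite.

Otherwise Lemma~\ref{lem:ends} applies. Choose a branch $U$ for which $\dim Z_U$ is maximal, and take $U',U'',\gamma$ as in that lemma. By maximality, $Z_{U'}=Z_U=Z_{U''}$. The space $Z_{\gamma U'}=\gamma Z_{U'}$ has the same dimension and is contained in $Z_{U''}$, so it also equals $Z_U$. Every element of $Z_U$ is thus bounded on $U'\cup\gamma U'=\Gamma$. Hence the maximal dimension is zero.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\Gamma$ be finitely generated, and suppose that $Z$ is finite-dimensional. There is $R$ with the following property. If $y\in(\KK^m)^\Gamma$ satisfies $y=z\F(y)$ at every cell other than $1$, then on each component of $\Gamma\setminus B_R$ it coincides with an element of $Z$.
\end{lemma}
\begin{proof}
Let $E_{j,R}$ be the space of restrictions to $B_j$ of those $y\in(\KK^m)^\Gamma$ that satisfy $y=z\F(y)$ on $B_R$. These finite-dimensional spaces decrease with $R$, so they are eventually equal to a space $E_j$. Taking $R$ large for both $j$ and $j+1$, we see that restriction maps $E_{j+1}$ onto $E_j$. Hence every element of $E_j$ extends to a configuration whose restriction to each $B_i$ lies in $E_i$. Such a configuration belongs to $Z$, because the equation at any one cell involves finitely many cells. Therefore $E_j=Z|_{B_j}$.

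Choose $j$ such that restriction to $B_j$ is injective on $Z$, and choose $R$ with $E_{j+1,R}=Z|_{B_{j+1}}$. Let $y$ be as in the statement. If $|g|>R$, then $y$ satisfies the equation on $gB_R$. By translation invariance, $y$ agrees on $gB_{j+1}$ with a unique $\zeta^{g}\in Z$.

If $g,h\notin B_R$ are adjacent, then $\zeta^g$ and $\zeta^h$ both agree with $y$ on $gB_j$, so they are equal. Thus $g\mapsto\zeta^g$ is constant on each component of $\Gamma\setminus B_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
If $\Gamma$ is not finitely generated, apply Proposition~\ref{prop:nonfg} and Lemma~\ref{lem:rank}. Suppose now that it is finitely generated. By Lemma~\ref{lem:rank}, $Z$ is finite-dimensional. For $\beta\in\FF_p^m$ put
\[
y=\sum_{t\geq0}\F^t(\beta^{[1]})\,z^t.
\]
This configuration is bounded, and $y-z\F(y)=\beta^{[1]}$. By Lemma~\ref{lem:local}, on each infinite component of $\Gamma\setminus B_R$ it coincides with an element of $Z$. That element is zero by Lemma~\ref{lem:bounded}.

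The set $\Gamma\setminus B_R$ has finitely many components, so $y$ has finite support. All the configurations $\F^t(\beta^{[1]})$ are therefore supported in one finite set. A linear CA is determined by its values on the finitely many configurations $\beta^{[1]}$. Hence $\F$ has finitely many distinct powers.
\end{proof}

\section{Topological entropy over arbitrary groups}\label{sec:general}

\begin{theorem}\label{thm:dich}
Let $\Gamma$ be a countable group that is not virtually cyclic, let $G$ be a finite group, and let $\F$ be a GCA on $G^\Gamma$. Then either $\F$ is eventually periodic and $\ent(\F)=0$, or $\ent(\F)=+\infty$.
\end{theorem}

The reduction to Theorem~\ref{thm:linear} follows~\cite[Section~6]{CDKM} and~\cite{CDM}. We include the arguments, since those papers work over $\ZZ^D$.

\subsection{Decomposition of GCAs}

Call a normal subgroup $H$ of $G$ \emph{invariant} if $\F(H^\Gamma)\subseteq H^\Gamma$. In this case $\F$ induces GCAs on $H^\Gamma$ and on $(G/H)^\Gamma$.

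\begin{lemma}\label{lem:ext}
If both induced GCAs are eventually periodic, then so is $\F$.
\end{lemma}
\begin{proof}
Choose a power $T=\F^q$, $q\geq1$, that induces idempotent maps on both $H^\Gamma$ and $(G/H)^\Gamma$. Let $u=T(c)$ with $c\in G^\Gamma$. Then $T(u)=hu$ for some $h\in H^\Gamma$. Since $T^2(h)=T(h)$, induction gives $T^{j+1}(u)=T(h)^jhu$ for all $j\geq0$. Taking $j=|H|$, we get $T^{|H|+2}=T^2$.
\end{proof}

\begin{lemma}\label{lem:irred}
If $G$ is non-trivial and has no non-trivial proper invariant normal subgroup, then $G\cong S^m$ for some simple group $S$.
\end{lemma}
\begin{proof}
Let $S$ be a simple quotient of $G$ of least order. Let $H$ be the intersection of the kernels of all homomorphisms $G\to S$. It is a proper normal subgroup, and every endomorphism of $G$ preserves it. The local rule is a product of endomorphisms applied to its separate arguments, so $H$ is invariant and hence trivial.

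By the choice of $S$, every non-trivial homomorphism $G\to S$ is onto. Thus $G$ is a subdirect product of copies of a simple group, and so it is a direct power of that group.
\end{proof}

\subsection{GCAs on a power of a non-abelian simple group}

\begin{lemma}\label{lem:nonab}
Theorem~\ref{thm:dich} holds when $G=S^m$ with $S$ simple and non-abelian.
\end{lemma}
\begin{proof}
Write a configuration as $m$ layers $c^{(1)},\dots,c^{(m)}\in S^\Gamma$. The $j$-th coordinate of the local rule is a homomorphism $S^{m|V|}\to S$. Its kernel is a product of factors, so it omits at most one of them. Hence either the $j$-th layer of $\F(c)$ is always trivial, or
\[
\F(c)^{(j)}_g=\varphi_j\big(c^{(\pi(j))}_{gv_j}\big)
\]
for some $\varphi_j\in\mathrm{Aut}(S)$, some $v_j\in V$ and some index $\pi(j)$.

Let $J$ be the set of periodic points of the partial map $\pi$. Then $\F^m(c)$ depends only on the layers in $J$. Moreover, there are $q\geq1$ and elements $\gamma_j\in\Gamma$ such that
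\[
\F^q(c)^{(j)}_g=c^{(j)}_{g\gamma_j}\qquad(j\in J).
\]
If every $\gamma_j$ has finite order, then a power of $\F$ fixes the layers in $J$, and $\F$ is eventually periodic.

If some $\gamma_j$ has infinite order, then $\F^q$ acts on the $j$-th layer as a product of full shifts over $S$, one for each left coset of $\langle\gamma_j\rangle$. There are infinitely many cosets, so the entropy is infinite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dich}}

Assume $\ent(\F)<+\infty$. We prove that $\F$ is eventually periodic by induction on $|G|$, the case $|G|=1$ being trivial. Suppose that there is a non-trivial proper invariant normal subgroup. The two induced GCAs are a subsystem and a factor of $\F$, so they have finite entropy. The induction hypothesis and Lemma~\ref{lem:ext} then apply.

Otherwise $G\cong S^m$ by Lemma~\ref{lem:irred}. If $S=\ZZ/p\ZZ$, then $\F$ is linear and Theorem~\ref{thm:linear} applies. If $S$ is non-abelian, Lemma~\ref{lem:nonab} applies. \qed

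\subsection{General CAs}

The algebraic hypothesis cannot be dropped over any infinite finitely generated group.

\begin{proposition}\label{prop:wave}
Every infinite finitely generated group carries a CA of entropy $\log2$.
\end{proposition}
\begin{proof}
A state is either a symbol $\bot$, or a pair consisting of a \emph{level} in $\ZZ/3\ZZ$ and a \emph{bit}. Call a cell in state $(h,b)$ \emph{correct} if the following conditions hold in the Cayley graph:
\begin{itemize}
\item no adjacent cell is in state $\bot$;
\item every adjacent cell of level $h$ has bit $b$;
\item there is an adjacent cell of level $h+1$, and all such cells have the same bit $b'$.
\end{itemize}
A correct cell moves to $(h,b')$. Every other cell moves to $\bot$.

For the lower bound, fix $t$, a cell $o$ with $|o|=t$, and bits $x_0,x_1,\dots$. Give each cell at distance $i$ from $o$ the state $(-i\bmod3,\ x_i)$. By induction, at time $j\leq i$ its state is $(-i\bmod 3,\ x_{i-j})$. The cell $1$ thus displays $x_t,\dots,x_0$, so $\mathcal R(\{1\},t)\geq2^{t+1}$.

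For the upper bound, take $W=B_R$. Let $\tau$ be the first time at which $\bot$ appears in $W$, or $\tau=t+1$ if it does not appear by time $t$. From time $\tau+2R$ to time $t$, the window contains only $\bot$.

At the times $j\leq\tau-2$ every cell of $W$ is correct. During this period, the bit sequences of two adjacent cells of $W$ are equal or shifted by one step, as prescribed by their levels. Following geodesics from $1$, we see that the contents of $W$ at the times $R\leq j\leq\tau-R-2$ are determined by the levels on $W$ and by the bits of the cell $1$ before time $\tau$. At most $4R+1$ times remain. Hence $\mathcal R(W,t)\leq C_R(t+2)2^{t+1}$, where $C_R$ does not depend on $t$.
\end{proof}

\begin{corollary}\label{cor:groups}
Let $\Gamma$ be a countable group.
\begin{itemize}
\item[(1)] Some CA over $\Gamma$ has finite positive entropy if and only if $\Gamma$ is infinite and finitely generated.
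\item[(2)] Some GCA over $\Gamma$ has finite positive entropy if and only if $\Gamma$ is infinite and virtually cyclic. In that case the GCA can be chosen reversible.
\end{itemize}
\end{corollary}
\begin{proof}
Over a finite group every CA has zero entropy. Part (1) then follows from Propositions~\ref{prop:nonfg} and~\ref{prop:wave}, and necessity in (2) follows from Theorem~\ref{thm:dich}. Conversely, suppose that $\langle\gamma\rangle$ is infinite and has finite index. The reversible GCA $\F(c)_g=c_{g\gamma}$ on $(\ZZ/2\ZZ)^\Gamma$ has entropy $[\Gamma:\langle\gamma\rangle]\log2$.
\end{proof}

\section{Conclusions and Further Work}\label{sec:concl}

We examined two consequences of positive expansivity and found that they behave in opposite ways for automata with an algebraic rule. Expansivity on boundedly many differences is available over $\ZZ^D$, over free groups, and over every other infinite group with a rational cross-section. Finite positive entropy remains a one-dimensional phenomenon: for GCAs it characterizes the infinite virtually cyclic groups.

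Three questions remain open. The first is whether a pre-expansive CA exists over $\ZZ^2$. By~\cite{GNT} it cannot be linear, so our construction does not reach it. The second is which groups carry a \emph{surjective} CA of finite positive entropy. The automaton of Proposition~\ref{prop:wave} relies on a spreading state and does not decide this. The third is how far the hypothesis of a rational cross-section in Theorem~\ref{thm:exp} can be weakened.

\end{document}
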